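\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fps}{\mathbb F_p^\times}

\title{Extremal sumsets in multiplicative subgroups:\\ equality in the Hanson--Petridis bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a proper multiplicative subgroup of a prime field. Hanson and Petridis proved that $A+B\subseteq H$ implies $|A||B|\le|H|$. We determine all cases of equality, for every prime and every such subgroup. When neither summand is a singleton, these are the decompositions of the subgroup of order $4$, one family of pairs with a two-element summand inside the quadratic residues, and one sporadic configuration modulo $19$. This strengthens the classification of the decompositions $H=A+B$, due to Kalmynin and Rudnev--Tyrrell and reproved by Cochrane, Yip, and Yoo, by removing the hypothesis that the sums cover $H$. The proof extends the differential identities of Cochrane, Yip, and Yoo to summands of unequal size, and replaces the power-sum relations of the earlier arguments by a count of the zeros of one rational function.
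\end{abstract}

\maketitle

\section{Introduction}

Multiplicative subgroups of a prime field are expected to behave like random sets with respect to addition. In particular, they should contain no large sumsets, apart from those with a very small summand. The best-known instance of this expectation is the conjecture of S\'ark\"ozy~\cite{S12} that, for large $p$, the set $\mathcal R_p$ of nonzero quadratic residues modulo $p$ is not of the form $A+B$ with $|A|,|B|\ge2$. The same question for other subgroups was studied by Shparlinski~\cite{S13} and Shkredov~\cite{S20}, among others.

In what follows $p$ is an odd prime and $H$ is a proper subgroup of $\Fps$. Using Stepanov's method, Hanson and Petridis~\cite{HP} showed that
\begin{equation}\label{eq:HP}
 A+B\subseteq H\quad\Longrightarrow\quad |A||B|\le|H|.
\end{equation}
We call $(A,B)$ an \emph{extremal pair} for $H$ if $|A|,|B|\ge2$, $A+B\subseteq H$, and $|A||B|=|H|$. By~\eqref{eq:HP}, every nontrivial decomposition of $H$ is an extremal pair. Kalmynin~\cite{Kalmynin} proved that the summands of a decomposition have the same size and settled S\'ark\"ozy's conjecture. Building on this, Rudnev and Tyrrell~\cite{RT26} treated subgroups of arbitrary index.

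\begin{theorem}[Rudnev--Tyrrell]\label{thm:RT}
If $H=A+B$ with $|A|,|B|\ge2$, then $|A|=|B|=2$ and $|H|=4$.
\end{theorem}

Cochrane, Yip, and Yoo~\cite{CYY} found a shorter proof based on differential identities, and showed that a nontrivial sumset inside $H$ cannot miss exactly one element. They also pointed out \cite[Remark~3.8]{CYY} that there are extremal pairs which are not decompositions: for $p\equiv1\pmod4$, the quadratic residues admit extremal pairs with $|A|=2$. The sums of an extremal pair may therefore repeat, and its summands may have very different sizes. Our main result lists all extremal pairs.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, let $H<\Fps$ be a proper subgroup, and let $A,B\subseteq\Fp$ satisfy $2\le|A|\le|B|$. Then
\[
 A+B\subseteq H\qquad\text{and}\qquad |A||B|\ge|H|
\]
if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $|H|=4$, $|A|=|B|=2$, and $A+B=H$.
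\item[(ii)] $p\equiv1\pmod4$, $H=\mathcal R_p$, $A=\{a,a'\}$ where $a-a'$ is a quadratic nonresidue, and $B=(H-a)\cap(H-a')$.
\item[(iii)] $p=19$, $H=\mathcal R_{19}$, and $A=\gamma\{1,7,11\}+\lambda$, $B=\gamma\{1,7,11\}-\lambda$ for a quadratic nonresidue $\gamma$ and some $\lambda\in\mathbb F_{19}$.
\end{enumerate}
\end{theorem}

An example of~(iii) is $A=B=\{2,3,14\}$, with $A+B=\{4,5,6,9,16,17\}$. The pairs in~(ii) and~(iii) do not cover $H$ (see Remark~\ref{rem:cover}), so Theorem~\ref{thm:main} contains Theorem~\ref{thm:RT}. It shows that, once both summands have three or more elements, the Hanson--Petridis bound is attained in only one subgroup of one field.

\begin{corollary}\label{cor:strict}
Let $H<\Fps$ be a proper subgroup with $(p,|H|)\ne(19,9)$. If $A+B\subseteq H$ and $|A|,|B|\ge3$, then $|A||B|<|H|$.
\end{corollary}

Two recent results of Cochrane bear on Theorem~\ref{thm:main}. The case $|A|=2$ can be read off from the bounds for $|H\cap(H+t)|$ in~\cite{C1}; we recover it in a few lines. In~\cite[Proposition~1.3]{C2} it is shown that $A+B\subseteq H\cup\{0\}$ implies $\min\{|A|,|B|\}<10|H|^{2/5}$. For large summands of comparable size this is much stronger than~\eqref{eq:HP}. It places no restriction on extremal pairs when $|H|<10^{10}$ or when one summand is small, although for very large $H$ it could be supplemented by bounds for intersections of shifts such as those in~\cite{VS}. The point of Theorem~\ref{thm:main} is that it is exact and has no hypothesis on $p$, on $|H|$, or on the relative sizes of the summands.

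Our proof follows the local-to-global method of~\cite{CYY}. Let $F$ and $G$ be the monic polynomials with root sets $B$ and $-A$. We show that they satisfy bilinear differential identities of orders two, three, and, outside the listed exceptions, four. The first identity is taken from~\cite{CYY}. The other two appear there for $|A|=|B|$, an equality deduced from the vanishing of the power sums of $H=A+B$. That information is not available for an extremal pair. Instead, we use the three identities to show that $FG''/(F'G')$ has degree at most two over the field generated by $FG'/(F'G)$. This forces the zeros of the latter function to split into at most two classes of equal size, which turns out to be impossible.

The inequality of Hanson and Petridis has a more general form in which $0$ may lie in $A+B$. We do not determine the cases of equality in that form, and we do not treat fields of prime power order.

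Section~\ref{sec:prelim} recalls the Hanson--Petridis factorization and proves a lemma on rational functions. Section~\ref{sec:pairs} derives the differential identities, proves Theorem~\ref{thm:main}, and ends with a comparison with earlier arguments.

\subsection*{Notation}
For $S\subseteq\Fp$ we put $f_S(X)=\prod_{s\in S}(X-s)$ and $p_j(S)=\sum_{s\in S}s^j$. The coefficient of $X^j$ in a polynomial or power series $U$ is $[X^j]U$, and $K$ is an algebraic closure of $\Fp$. Equations between scalars are read in $\Fp$ or $K$, while inequalities and divisibility statements between numbers refer to integers.

\section{Algebraic preliminaries}\label{sec:prelim}

\subsection{The Hanson--Petridis factorization}
The following proposition is due to Hanson and Petridis~\cite{HP}; see also \cite[Proposition~2.7]{CYY}. We include the proof to make clear that the sums are not required to cover $H$.

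\begin{proposition}\label{prop:HP}
Let $H<\Fps$ be a proper subgroup of order $d$, and suppose that $A+B\subseteq H$, where $\alpha=|A|\ge2$ and $\beta=|B|\ge2$. Then $\alpha\beta\le d$. If $\alpha\beta=d$, then, with $c_a=1/f_A'(a)$ and $D=d+\alpha-1$,
\begin{equation}\label{eq:factor}
 \sum_{a\in A}c_a(X+a)^{D}-1=\binom{D}{\alpha-1}f_B(X)^\alpha,
\end{equation}
and
\begin{equation}\label{eq:mean}
 \beta p_1(A)+\alpha p_1(B)=0.
\end{equation}
\end{proposition}

\begin{proof}
We have $\alpha\le d\le(p-1)/2$, so $D<p$. By Lagrange interpolation,
\begin{equation}\label{eq:lagrange}
 \sum_{a\in A}c_aU(a)=[X^{\alpha-1}]U\qquad(\deg U\le\alpha-1).
\end{equation}
Let $\Psi$ be the left side of~\eqref{eq:factor}. Taking $U=X^i$ for $i\le\alpha-1$ shows that $\Psi$ has degree $d$ and leading coefficient $\binom D{\alpha-1}\ne0$. For $b\in B$ and $0\le j\le\alpha-1$, the relation $(a+b)^d=1$ and~\eqref{eq:lagrange} give
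\[
 [Y^j]\sum_{a\in A}c_a(Y+a+b)^D=\binom Dj\sum_{a\in A}c_a(a+b)^{\alpha-1-j}
 =\begin{cases}1,&j=0,\\0,&j>0.\end{cases}
\]
Hence $f_B^\alpha\mid\Psi$. This proves that $\alpha\beta\le d$, and proves~\eqref{eq:factor} in the case of equality. Finally, taking $U=X^\alpha-f_A$ gives $\sum_ac_aa^\alpha=p_1(A)$. The coefficient of $X^{d-1}$ in~\eqref{eq:factor} therefore yields $(d/\alpha)p_1(A)=-\alpha p_1(B)$, which is~\eqref{eq:mean}.
\end{proof}

\subsection{Zeros of rational functions}
We regard elements of $K(X)$ as maps from $K\cup\{\infty\}$ to itself.

\begin{lemma}\label{lem:zeros}
Let $m,\tau\in K(X)$, where $m$ is nonconstant and $[K(m,\tau):K(m)]\le2$. For $t\in K\cup\{\infty\}$, let $n(t)$ be the number of zeros $x$ of $m$ with $\tau(x)=t$, each counted with its multiplicity as a zero of $m$. Then at most two of the numbers $n(t)$ are nonzero. If two are nonzero, they are equal.
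\end{lemma}

\begin{proof}
By L\"uroth's theorem, $K(m,\tau)=K(z)$ for some $z\in K(X)$. Write $m=m_0(z)$ and $\tau=\tau_0(z)$, so that $\deg m_0=[K(z):K(m)]\le2$. The zeros of $m$ make up the fibers of $z$ over the zeros of $m_0$, and $\tau$ is constant on each fiber. This proves the first claim. If two values of $\tau$ occur, then $m_0$ has two simple zeros, and each of the two fibers contributes exactly $\deg z$.
\end{proof}

\section{Extremal pairs}\label{sec:pairs}

In Sections~\ref{sub:local}--\ref{sub:count} we fix an extremal pair $(A,B)$ for $H$ and put
\[
 \alpha=|A|,\qquad\beta=|B|,\qquad d=|H|=\alpha\beta,\qquad F=f_B,\qquad G=f_{-A}.
\]
We do not assume that $\alpha\le\beta$ until the proof of Theorem~\ref{thm:main}. The polynomials $F$ and $G$ are squarefree, and they are coprime because $0\notin A+B$. Since $H$ is proper,
\begin{equation}\label{eq:p}
 p\equiv1\pmod d,\qquad p\ge2d+1.
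\end{equation}
In particular, every product of positive integers not exceeding $2d$ is nonzero in $\Fp$. Set
\[
 P=\alpha(\alpha+1),\qquad R=\beta(\beta+1),\qquad T=d-1,\qquad Q=3d+2\alpha+2\beta-1.
\]
Thus $P$, $R$, and $T$ are nonzero in $\Fp$.

Exchanging $A$ with $B$ and substituting $-X$ for $X$ exchanges $F$ with $G$, up to sign, and $\alpha$ with $\beta$. Each differential identity below is homogeneous in the total number of derivatives, so it remains true after this exchange. We call the result its \emph{mirror image}.

\subsection{Local differential identities}\label{sub:local}
For $b\in B$ we write
\[
 \varphi=\frac{F''(b)}{F'(b)},\qquad \nu=\frac{F'''(b)}{F'(b)},\qquad
 \rho=\frac{G'(b)}{G(b)},\qquad \sigma=\frac{G''(b)}{G(b)},\qquad \omega=\frac{G'''(b)}{G(b)}.
\]
The next two statements are \cite[Lemma~3.1 and Proposition~3.2]{CYY}. They are stated there for decompositions, but the arguments, which we recall, use only~\eqref{eq:factor}.

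\begin{lemma}\label{lem:local}
At every $b\in B$,
\begin{gather}
 P\varphi=2T\rho,\label{eq:local1}\\
 2(\alpha+2)P\nu-3\bigl((d-3)P+2T\bigr)\varphi\rho+6T(d-2)\sigma=0.\label{eq:local2}
\end{gather}
\end{lemma}

\begin{proof}
Put $S_j=\sum_{a\in A}c_a(a+b)^{-1-j}$ and
\[
 U(Y)=\frac{F(b+Y)}{F'(b)Y}=1+\frac\varphi2Y+\frac\nu6Y^2+\cdots.
\]
Setting $X=b+Y$ in~\eqref{eq:factor} and extracting the coefficient of $Y^{\alpha+j}$ gives
\[
 \binom D{\alpha+j}S_j=\binom D{\alpha-1}F'(b)^\alpha\,[Y^j]U^\alpha\qquad(j=0,1,2).
\]
In particular, $S_0\ne0$. By partial fractions, $\sum_ac_a/(a+b+Y)=\pm1/G(b+Y)$, so $S_1/S_0=\rho$ and $S_2/S_0=\rho^2-\sigma/2$. Dividing the equations for $j=1,2$ by the one for $j=0$, we find
\[
 \frac{T}{\alpha+1}\rho=\frac\alpha2\varphi,\qquad
 \frac{T(d-2)}{(\alpha+1)(\alpha+2)}\Bigl(\rho^2-\frac\sigma2\Bigr)=\frac\alpha6\nu+\frac{\alpha(\alpha-1)}8\varphi^2.
\]
The first equation is~\eqref{eq:local1}. In the second, substitute $\rho^2=P\varphi\rho/(2T)$ and $\varphi^2=2T\varphi\rho/P$, and multiply by $12(\alpha+1)(\alpha+2)$. The result is
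\[
 6P(d-2)\varphi\rho-6T(d-2)\sigma=2(\alpha+2)P\nu+3(P-2)T\varphi\rho,
\]
which is~\eqref{eq:local2}.
\end{proof}

\begin{proposition}\label{prop:second}
We have
\begin{equation}\label{eq:second}
 PGF''-2TF'G'+RFG''=0.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:local1} and its mirror image, the left side vanishes at the $\alpha+\beta$ roots of $FG$. Its degree is at most $\alpha+\beta-2$.
\end{proof}

Call $b\in B$ \emph{ordinary} if $G'(b)\ne0$. By~\eqref{eq:local1}, this is the same as $F''(b)\ne0$. Since $F''$ is a nonzero polynomial of degree $\beta-2$, ordinary points exist.

\subsection{A third-order identity for unequal summands}
Define
\begin{align*}
 L_A&=2(\alpha+2)(R-2T)-6T(d-2),\\
 M_A&=(3d+2\alpha-5)P-2(2\alpha+1)T=(\alpha-1)\bigl((3\alpha+2)d+2\alpha^2-\alpha-2\bigr),
\end{align*}
and define $L_B$ and $M_B$ by exchanging $\alpha$ and $\beta$. Collecting the terms in $P$, $R$, and $T$ gives
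\begin{equation}\label{eq:constants}
 L_B+M_A=Q(P-2T),\qquad L_A+M_B=Q(R-2T).
\end{equation}

\begin{proposition}\label{prop:third}
We have
\begin{align}
 RQFG'''+L_AF'G''+M_AF''G'&=0,\label{eq:thirdA}\\
 PQGF'''+L_BG'F''+M_BG''F'&=0.\label{eq:thirdB}
\end{align}
\end{proposition}

\begin{proof}
The derivative of~\eqref{eq:second} is
\begin{equation}\label{eq:second-der}
 PGF'''+(P-2T)G'F''+(R-2T)G''F'+RFG'''=0.
\end{equation}
At $b\in B$ it reads
\begin{equation}\label{eq:local3}
 P\nu+(P-2T)\varphi\rho+(R-2T)\sigma=0.
\end{equation}
Subtracting~\eqref{eq:local2} from $2(\alpha+2)$ times~\eqref{eq:local3} gives
\begin{equation}\label{eq:local4}
 L_A\sigma+M_A\varphi\rho=0.
\end{equation}
Let $E_A$ and $E_B$ be the left sides of~\eqref{eq:thirdA} and~\eqref{eq:thirdB}. Equation~\eqref{eq:local4} says that $F\mid E_A$, and its mirror image says that $G\mid E_B$. By~\eqref{eq:constants}, $E_A+E_B$ is $Q$ times the left side of~\eqref{eq:second-der}, so $E_A=-E_B$. Both polynomials are therefore divisible by $FG$. As their degrees are at most $\alpha+\beta-3$, both are zero.
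\end{proof}

\subsection{The exceptional pairs}
The pairs in Theorem~\ref{thm:main} arise when the term of highest order in~\eqref{eq:thirdA} disappears, that is, when $\alpha=2$ or $p\mid Q$.

\begin{proposition}\label{prop:two}
If $\alpha=2$, then $(A,B)$ is as in Theorem~\ref{thm:main}\textup{(i)} or~\textup{(ii)}.
\end{proposition}

\begin{proof}
Here $M_A=4(2d+1)$ and $L_A=-4(\beta-1)(2d+1)$. Suppose first that $p\ne2d+1$. Then $2d+1\ne0$ by~\eqref{eq:p}, and equations~\eqref{eq:local1} and~\eqref{eq:local4} show that $T(G')^2-3(\beta-1)GG''$ vanishes on $B$. This polynomial has degree at most $2$ and is nonzero at the roots of $G$. Hence $\beta=2$ and $d=4$. If two of the four sums $a+b$ coincided, the sums would be $h-t,h,h,h+t$ with $h\in H$. Their total would be $4h\ne0$, contrary to~\eqref{eq:mean}. Thus $A+B=H$.

Now suppose that $p=2d+1=4\beta+1$, so that $H=\mathcal R_p$. Let $\chi$ be the quadratic character. For any prime $p\equiv1\pmod4$ and any $t\ne0$, the identity $\sum_x\chi(x(x+t))=-1$ gives
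\begin{equation}\label{eq:cyclotomic}
 |\mathcal R_p\cap(\mathcal R_p-t)|=\frac14\sum_{x\ne0,-t}(1+\chi(x))(1+\chi(x+t))=\frac{p-3-2\chi(t)}4
\end{equation}
in $\mathbb Z$. Write $A=\{a,a'\}$. The set $B$ has $(p-1)/4$ elements and lies in $(H-a)\cap(H-a')$. Hence $\chi(a-a')=-1$ and $B$ is the whole intersection.
\end{proof}

\begin{proposition}\label{prop:nineteen}
If $\alpha,\beta\ge3$ and $p\mid Q$, then $(A,B)$ is as in Theorem~\ref{thm:main}\textup{(iii)}.
\end{proposition}

\begin{proof}
Since $(\alpha-2)(\beta-2)\ge1$, we have $2\alpha+2\beta\le d+3$, and so $Q\le4d+2\le2p$. If $Q$ equals $p$, then $d\mid2\alpha+2\beta-2$ by~\eqref{eq:p}. This forces $2\alpha+2\beta-2=d$, that is, $(\alpha-2)(\beta-2)=2$. But then $p=49$. Hence $Q$ equals $2p$, so all the inequalities above are equalities, $\alpha=\beta=3$, and $p=19$.

We now compute as in \cite[Section~3.4]{CYY}. After replacing $(A,B)$ by $(A-\lambda,B+\lambda)$, we may assume by~\eqref{eq:mean} that $p_1(A)=p_1(B)=0$. Write $F=X^3+uX+v$ and $G=X^3+wX+z$. Equation~\eqref{eq:second} becomes
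\[
 6(u+w)X^2+18(v+z)X-4uw=0.
\]
Thus $F=X^3+v$ and $G=X^3-v$. It follows that $A=B$ is a coset $\gamma\{1,7,11\}$ of the cube roots of unity. Since $2\gamma\in\mathcal R_{19}$ and $2$ is a nonresidue, $\gamma$ is a nonresidue.
\end{proof}

\subsection{A fourth-order identity}
In this subsection and in Lemma~\ref{lem:center} we assume that
\begin{equation}\label{eq:generic}
 \alpha,\beta\ge3,\qquad p\nmid Q.
\end{equation}
Our aim is to express $\sigma$, $\nu$, and $\omega$ in terms of $\rho$. For this we need two constants to be invertible.

\begin{lemma}\label{lem:nonzero}
The elements $L_A$ and $RQ+L_A$ of $\Fp$ are nonzero, and so are $L_B$ and $PQ+L_B$.
\end{lemma}

\begin{proof}
Since~\eqref{eq:generic} is symmetric, it is enough to treat the first two. If $L_A=0$, then~\eqref{eq:local4} at an ordinary point gives $M_A=0$. Then~\eqref{eq:thirdA} gives $G'''=0$, which is false because $3\le\alpha<p$. So $L_A\ne0$.

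Suppose now that
\begin{equation}\label{eq:resonance}
 RQ+L_A=(3d+4\alpha+2\beta+3)R-2(3d+2\alpha-2)T=0.
\end{equation}

\emph{Step 1: $M_A\ne0$.} The coefficient of $X^{\alpha+\beta-3}$ in~\eqref{eq:thirdA}, together with $L_A=-RQ$, gives
\[
 \beta(\beta-1)M_A=(\alpha-1)(\beta-\alpha+2)RQ.
\]
If $M_A=0$, then $\beta=\alpha-2$, so $\alpha\ge5$ and $d=\alpha^2-2\alpha>3\alpha-2$. The factorization of $M_A$ shows that $(3\alpha+4)d+3\alpha-2=kp$ for a positive integer $k$. By~\eqref{eq:p} we have $k\equiv3\alpha-2\pmod d$, so $k\ge3\alpha-2$. Then $kp\ge(6\alpha-4)d+3\alpha-2$, a contradiction.

\emph{Step 2: $F$ is determined by $G$.} Put $V=2TM_A(G')^2+PL_AGG''$. By Step~1, $V$ is nonzero at the roots of $G$. Multiply~\eqref{eq:thirdA} by $PG$ and subtract $M_AG'$ times~\eqref{eq:second}. Since $RQ=-L_A$, this gives
\[
 F'V=F\,(RM_AG'G''+PL_AGG''').
\]
Hence $V=FC$ for a nonzero polynomial $C$, and $F'C=RM_AG'G''+PL_AGG'''$. Subtracting this from $V'=(4TM_A+PL_A)G'G''+PL_AGG'''$, we obtain
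\[
 FC'=\bigl((4T-R)M_A+PL_A\bigr)G'G''.
\]
At an ordinary point, $G''$ is nonzero by~\eqref{eq:local4} and Step~1. Evaluating there gives $PL_A=(R-4T)M_A$, and hence $C'=0$. As $\deg C<p$, the polynomial $C$ is constant. Therefore
\begin{equation}\label{eq:degree}
 \deg\bigl(2T(G')^2+(R-4T)GG''\bigr)=\beta.
\end{equation}

\emph{Step 3: the case $\beta=2\alpha-2$.} Here the integer $RQ+L_A$ equals $6(\alpha-1)(2\alpha^2+2\alpha+1)$. So $p$ divides $2\alpha^2+2\alpha+1=d+4\alpha+1$. Since $d=2\alpha(\alpha-1)\ge4\alpha$ and $p\ge2d+1$, we get $\alpha=3$ and $p=25$, which is absurd.

\emph{Step 4: the case $\beta\ne2\alpha-2$.} Now the coefficient of $X^{2\alpha-2}$ in the polynomial in~\eqref{eq:degree} vanishes, that is,
\begin{equation}\label{eq:hessian}
 (\alpha-1)R-2(\alpha-2)T=0.
\end{equation}
That polynomial is then a nonzero multiple of $(\alpha-1)(G')^2-\alpha GG''$. After a translation of the variable, write $G=X^\alpha+\eta X^{\alpha-s}+(\text{lower terms})$ with $\eta\ne0$ and $2\le s\le\alpha$. This is possible because $G$ is squarefree. The leading term of $(\alpha-1)(G')^2-\alpha GG''$ is $-\alpha s(s-1)\eta X^{2\alpha-2-s}$, so
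\[
 \alpha-2\le\beta\le2\alpha-4.
\]
Eliminating $R$ between~\eqref{eq:resonance} and~\eqref{eq:hessian} shows that $p$ divides
\[
 N=(\alpha-2)(3d+4\alpha+2\beta+3)-(\alpha-1)(3d+2\alpha-2)=2\alpha^2-\alpha-8-(\alpha+4)\beta.
\]
The bounds on $\beta$ give $-2d<8-5\alpha\le N\le\alpha(\alpha-3)<d$. Hence $N=0$ in $\mathbb Z$, and
\[
 \beta=2\alpha-9+\frac{28}{\alpha+4}.
\]
As $\alpha,\beta\ge3$, the pair $(\alpha,\beta)$ is $(10,13)$ or $(24,40)$. The left side of~\eqref{eq:hessian} is then $-426=-2\cdot3\cdot71$ or $-4476=-2^2\cdot3\cdot373$, while $p\ge261$ or $p\ge1921$, respectively. This contradiction completes the proof.
\end{proof}

\begin{proposition}\label{prop:fourth}
There are $\lambda_1,\lambda_2,\lambda_3\in\Fp$, not all zero, such that
\begin{equation}\label{eq:fourth}
 \lambda_1G'F'''+\lambda_2G''F''+\lambda_3G'''F'=0.
\end{equation}
\end{proposition}

\begin{proof}
Differentiating~\eqref{eq:thirdA} and evaluating at $b\in B$ gives
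\[
 (RQ+L_A)\omega+(L_A+M_A)\varphi\sigma+M_A\nu\rho=0.
\]
By Lemma~\ref{lem:nonzero}, we can solve \eqref{eq:local1}, \eqref{eq:local4}, \eqref{eq:local3}, and this equation in turn. They show that $\varphi,\sigma,\nu,\omega$ are multiples of $\rho,\rho^2,\rho^2,\rho^3$, respectively, by constants that do not depend on $b$. Consequently there is a vector $\mathbf v\in\Fp^3$ such that
\[
 (G'F''',\,G''F'',\,G'''F')(b)=F'(b)G(b)\,(\rho\nu,\,\sigma\varphi,\,\omega)=F'(b)G(b)\rho^3\,\mathbf v
\]
for all $b\in B$. By the mirror argument, the values of the same triple at the roots of $G$ are multiples of a single vector $\mathbf w$. Choose $(\lambda_1,\lambda_2,\lambda_3)\ne0$ orthogonal to $\mathbf v$ and $\mathbf w$. Then the left side of~\eqref{eq:fourth} vanishes at all $\alpha+\beta$ roots of $FG$, and its degree is at most $\alpha+\beta-4$.
\end{proof}

We shall not need the values of the $\lambda_i$, but only the following consequence.

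\begin{corollary}\label{cor:quadratic}
Put
\[
 m=\frac{FG'}{F'G},\qquad \tau=\frac{R}{2T}\cdot\frac{FG''}{F'G'}.
\]
Then $m$ is nonconstant and $[K(m,\tau):K(m)]\le2$.
\end{corollary}

\begin{proof}
The function $m$ is nonzero and vanishes on $B$, so it is nonconstant. Equation~\eqref{eq:second} gives $1-\tau=PGF''/(2TF'G')$. Put $J=FG/(F'G')^2$. Using~\eqref{eq:thirdB} and~\eqref{eq:thirdA} to remove the third derivatives, we find
\begin{align*}
 JG'F'''&=-\frac{2T}{PQ}\Bigl(\frac{L_B}{P}\,m(1-\tau)+\frac{M_B}{R}\,\tau\Bigr),\\
 JG''F''&=\frac{4T^2}{PR}\,\tau(1-\tau),\\
 JG'''F'&=-\frac{2T}{RQ}\Bigl(\frac{L_A}{R}\,\frac{\tau}{m}+\frac{M_A}{P}\,(1-\tau)\Bigr).
\end{align*}
Thus~\eqref{eq:fourth} is a polynomial equation of degree at most two for $\tau$ over $K(m)$. It is not the zero equation: since $L_A,L_B\ne0$, the coefficients of the monomials $m\tau$, $\tau^2$, and $\tau/m$ are nonzero multiples of $\lambda_1$, $\lambda_2$, and $\lambda_3$.
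\end{proof}

\subsection{Counting zeros}\label{sub:count}
To apply Lemma~\ref{lem:zeros} we must locate the zeros of $m$, and so we need to know which roots $G'$ shares with $F$ or $F'$. The next lemma shows that such a root is a center of symmetry of $G$, and is therefore unique.

\begin{lemma}\label{lem:center}
Assume~\eqref{eq:generic}, and let $x\in K$ be a root of $G'$.
\begin{enumerate}
\item[(i)] If $x\notin B$, then $x$ is a simple root of $G'$.
\item[(ii)] If $x\in B$ and $x$ is a root of $G'$ of multiplicity $j-1$, then $(j-2)RQ+L_A=0$.
\item[(iii)] If $F(x)F'(x)=0$, then $x=-p_1(A)/\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x\notin B$ is a root of $G'$ of multiplicity $\ell\ge2$. As $\ell<p$, the first term of~\eqref{eq:thirdA} vanishes at $x$ to order exactly $\ell-2$, while the other two vanish to order at least $\ell-1$. This contradiction proves~(i).

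For the other parts, put $Y=X-x$ and write $G=\sum_ng_nY^n$. Then $g_1=0$, and $g_0\ne0$ because $G$ is squarefree. To prove~(iii) it suffices to show that $G\in K[Y^j]$ for some $j\ge2$. Indeed, then $g_{\alpha-1}=0$, so $x$ is the mean of the roots of $G$.

First let $F'(x)=0$. Write $F=\sum_nf_nY^n$, where $f_0\ne0$ and $f_1=0$. Suppose that $(f_n,g_n)\ne(0,0)$ for some odd $n$, and take the least such $n$. Then $n\ge3$, and $f_ig_{n-i}=0$ for $0<i<n$. The coefficient of $Y^{n-3}$ in~\eqref{eq:thirdA} is therefore $RQn(n-1)(n-2)f_0g_n$, so $g_n=0$. In the same way~\eqref{eq:thirdB} gives $f_n=0$, a contradiction. Hence $G\in K[Y^2]$.

Now let $F(x)=0$, and write instead $F=\sum_nf_nY^{n+1}$. Here $f_0\ne0$, and $f_1=0$ by~\eqref{eq:local1}. Call an integer $n\ge2$ \emph{initial} if $(f_n,g_n)\ne(0,0)$ and $f_ig_{n-i}=0$ for $0<i<n$. Such an $n$ is at most $\max\{\alpha,\beta\}$. For initial $n$, the coefficient of $Y^{n-1}$ in~\eqref{eq:second} and that of $Y^{n-2}$ in~\eqref{eq:thirdA} give
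\begin{gather*}
 Pn(n+1)f_ng_0+n\bigl(R(n-1)-2T\bigr)f_0g_n=0,\\
 n(n-1)\bigl((n-2)RQ+L_A\bigr)f_0g_n=0.
\end{gather*}
The first equation shows that $g_n\ne0$, and the second then gives $(n-2)RQ+L_A=0$. Since $RQ\ne0$, there is at most one initial integer.

The least $j\ge1$ with $(f_j,g_j)\ne(0,0)$ is initial. Thus $g_j\ne0$, so $x$ is a root of $G'$ of multiplicity $j-1$, and~(ii) follows. If $(f_n,g_n)\ne(0,0)$ for some $n$ not divisible by $j$, then the least such $n$ would be a second initial integer. Hence $G\in K[Y^j]$, which completes the proof of~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pairs in~(i) are clearly extremal, and those in~(ii) are extremal by~\eqref{eq:cyclotomic}. In~(iii), the set $\Gamma=\{1,7,11\}$ is the subgroup of order $3$ of $\mathcal R_{19}$, and $A+B=2\gamma\Gamma\cup(-\gamma\Gamma)$. This lies in $\mathcal R_{19}$ because $2$, $-1$, and $\gamma$ are nonresidues.

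Conversely, suppose that $A+B\subseteq H$ and $\alpha\beta\ge d$, where $2\le\alpha\le\beta$. The pair is extremal by Proposition~\ref{prop:HP}. In view of Propositions~\ref{prop:two} and~\ref{prop:nineteen}, it remains to derive a contradiction from~\eqref{eq:generic}.

Let $m$ and $\tau$ be as in Corollary~\ref{cor:quadratic}. We have $m(\infty)=\alpha/\beta\ne0$. By Lemma~\ref{lem:center}(i), a common root of $F'$ and $G'$ is not a zero of $m$. The zeros of $m$ are therefore exactly the following.
\begin{center}
\begin{tabular}{c|l|c|c}
type & point & multiplicity & value of $\tau$\\ \hline
1 & an ordinary point of $B$ & $1$ & $0$\\
2 & a root of $G'$ in $B$, of multiplicity $j-1$ & $j$ & $R(j-1)/(2T)$\\
3 & a root of $G'$ at which $FF'\ne0$ & $1$ & $\infty$
\end{tabular}
\end{center}
The three values of $\tau$ are distinct, since $2\le j\le\alpha$. Zeros of type~1 exist. By Lemma~\ref{lem:center}(iii), at most one root of $G'$ is a root of $FF'$.

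Suppose that there is no zero of type~2. Then there are $\beta$ zeros of type~1. The polynomial $G'$ has $\alpha-1\ge2$ distinct roots by Lemma~\ref{lem:center}(i), and all but at most one of them have type~3. In the notation of Lemma~\ref{lem:zeros},
\[
 1\le n(\infty)\le\alpha-1<\beta=n(0),
\]
which contradicts that lemma.

Hence there is exactly one zero of type~2, and Lemma~\ref{lem:zeros} shows that there is none of type~3. So $G'$ has only one root, and $j=\alpha$. The same lemma shows that the number $\beta-1$ of zeros of type~1 equals $j$. Thus $\beta=\alpha+1$ and $d=\alpha(\alpha+1)$, and substitution gives
\[
 (\alpha-2)RQ+L_A=\alpha(\alpha+2)(3\alpha^3-2\alpha^2-14\alpha-1).
\]
By Lemma~\ref{lem:center}(ii), there is an integer $k$ with
\[
 kp=3\alpha^3-2\alpha^2-14\alpha-1=(3\alpha-5)d-9\alpha-1.
\]
The right side is positive for $\alpha\ge3$, so $0<k<(3\alpha-5)/2$ by~\eqref{eq:p}. Moreover, $p\equiv1$ modulo both $\alpha$ and $\alpha+1$. Reduction modulo $\alpha$ gives $k\equiv-1$, and hence $k=\alpha-1$. Reduction modulo $\alpha+1$ now gives $-2\equiv8$, so $\alpha\in\{4,9\}$. But reduction modulo $\alpha-1$ shows that $\alpha-1$ divides $14$, which fails for both values. This completes the proof.
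\end{proof}

Corollary~\ref{cor:strict} follows at once.

\begin{remark}\label{rem:cover}
To recover Theorem~\ref{thm:RT}, we check that the pairs in~(ii) and~(iii) are not decompositions. In~(iii) we have $|A+B|=6$. In~(ii), translate so that $A=\{a,-a\}$. Then $p_1(B)=0$ by~\eqref{eq:mean}, and the coefficient of $X^{d-2}$ in~\eqref{eq:factor} gives $p_2(B)=-d(d-1)a^2/6$. Therefore
\[
 \sum_{x\in A,\,y\in B}(x+y)^2=da^2+2p_2(B)=\frac{d(4-d)}3\,a^2.
\]
This is nonzero, since $p=2d+1$ is prime and so $d\ne4$. If $A+B$ were equal to $H$, the $d$ sums would be distinct and the left side would be $p_2(H)=0$.
\end{remark}

\subsection{Comparison with previous approaches}
The local information in Lemma~\ref{lem:local} goes back to Kalmynin's Relations~X and~Y \cite[Lemma~10]{Kalmynin}. The idea of turning it into global differential identities by a degree bound is due to Cochrane, Yip, and Yoo. For $\alpha=\beta$, Proposition~\ref{prop:third} is a form of \cite[Proposition~3.4]{CYY}, the constant $Q$ becomes their $3\alpha^2+4\alpha-1$, and an explicit identity of the shape~\eqref{eq:fourth} occurs in the proof of \cite[Proposition~3.5]{CYY}. The configuration modulo $19$ also occurs in their argument, where it is discarded because its sums repeat.

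The proofs of Theorem~\ref{thm:RT} in~\cite{RT26} and~\cite{CYY} both pass through Kalmynin's equality $\alpha=\beta$. In~\cite{CYY} it is obtained from the relations $\sum_{a,b}(a+b)^j=0$ for $1\le j<d$. Remark~\ref{rem:cover} and Theorem~\ref{thm:main}(ii) show that these relations, and the equality itself, can fail for extremal pairs. The ingredients that replace them here are the relations~\eqref{eq:constants}, which give a third-order identity for all $\alpha$ and $\beta$, and the passage from a fourth-order identity with unspecified coefficients to the count of zeros in Section~\ref{sub:count}.

\end{document}
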